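\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{as}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ud}{{\rm d}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\shift}{\mathfrak{T}}
\newcommand{\scale}{\mathfrak{S}}
\newcommand{\op}{\mathsf{P}}
\newcommand{\hS}{\hat S}
\newcommand{\hV}{\hat V}

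\begin{document}

\title[Exact conditions for the extremes of BRW]{Exact conditions for the extremal point process of a branching random walk with dependent stretched exponential displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a branching random walk in which the displacements of siblings may depend on each other and on their number. We give a necessary and sufficient tail condition for the rightmost particle to have a randomly shifted Gumbel limit on the scale belonging to a stretched exponential tail of index $r\in(0,1)$. We also give a necessary and sufficient condition for the extremal process to converge to a randomly shifted decorated Poisson process. For $r<2/3$ the tail condition is the one from classical extreme value theory. For $r>2/3$ it is much weaker: the tail $\exp\{-x^r+o(x^{3r-2})\}$ is enough, so the displacements need not lie in any max-domain of attraction. The main tool is a ratio limit theorem for large deviations, which is proved with relative entropy and requires no smoothness.\smallskip

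\noindent \textbf{Keywords.} branching random walk, extremal process, stretched exponential distribution, domain of attraction, relative entropy

\noindent \textbf{AMS subject classification:} 60J80, 60F10, 60G70.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The leading particles of a supercritical branching random walk (BRW) reach their positions in one of two ways. If the displacements have exponential moments, they accumulate many moderate steps \cite{Aidekon,Madaule}. If the tail is regularly varying, a single step does all the work \cite{Durrett,BHR17}. For stretched exponential tails, roughly $e^{-x^r}$ with $r\in(0,1)$, both mechanisms are present. A leading particle makes one huge jump, but for $r>2/3$ the jump starts from an atypical position which was reached by small steps \cite{DGH}. The purpose of this article is to determine exactly when the limit theorem known in this regime holds.\medskip

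We start with one particle at the origin. At each step every particle is replaced by its children, whose positions relative to the parent form an independent copy of a finite point process $\xi$, the \emph{litter}. Let $\Lambda_n$ be the point process of the positions in generation $n$, and let $M_n$ be its largest atom. For a point measure $\eta=\sum_i\delta_{x_i}$ write
\[
\shift_b\eta=\sum_i\delta_{x_i+b},\qquad \scale_a\eta=\sum_i\delta_{ax_i}.
\]
We are interested in the limit of $\scale_{1/a_n}\shift_{-b_n}\Lambda_n$.\medskip

Earlier work on this regime concerns the \emph{i.i.d.\ model}, where the displacements are independent copies of one variable $X$ and are independent of the genealogy. Gantert \cite{Gantert} found the first order of $M_n$. For $\P[X>x]\sim ae^{-cx^r}$, Dyszewski, Gantert and H\"ofelsauer \cite{DGH} obtained the limit law of $M_n$ if $r\le 2/3$ and its second order term if $r>2/3$. The result closest to ours is due to Dyszewski and Gantert \cite[Theorem 3.1]{DG}. They assume that $\P[X>x]\sim ae^{-R(x)}$, where $R'$ is regularly varying with index $r-1$ and $R''(x)=O(x^{r-2+\epsilon})$, together with some monotonicity conditions and $\lfloor(2-r)/(1-r)\rfloor$ moments. They show that $\scale_{1/a_n}\shift_{-b_n}\Lambda_n$ converges to a Cox cluster process, for a scale $a_n$ which is regularly varying with index $1/r-1$. The boundary case $r=0$ is studied in \cite{BDGP}.

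Dependent siblings were treated for regularly varying tails by Bhattacharya, Hazra and Roy \cite{BHR18}. General litters also appear in \cite{BHM,ChenHou}, but there the heavy tail belongs to an exponentially tilted step and the speed is finite.\medskip

We fix a regularly varying scale $a_n$, assume no form for the tail, and characterise the convergence. The criterion, condition \eqref{H} below, says that the logarithm of the tail is asymptotically linear on windows of length
\[
w_n=a_n+n/a_n .
\]
If $r<2/3$, then $w_n\sim a_n$, and this is the classical condition for the Gumbel domain of attraction. If $r>2/3$, then $w_n$ is much longer than $a_n$, and \emph{the behaviour of the tail on the scale $a_n$ of the fluctuations is irrelevant}. In the i.i.d.\ model with finite variance, for instance, the limit of \cite{DG} appears as soon as
\begin{equation}\label{eq:intro}
-\log\P[X>x]=x^r+o\left(1+x^{3r-2}\right),
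\end{equation}
and $o$ cannot be replaced by $O$. If $X$ is a geometric random variable raised to the power $1/r$, then maxima of independent copies of $X$ have no limit law. The BRW with these steps nevertheless has the Gumbel limit when $r>2/3$.

We also remove the independence assumptions. The dependence within a litter is arbitrary, and it produces non-trivial decorations in the limit. We only require, roughly, that a jump of size $x$ is not shared by more than $\exp\{x^\gamma\}$ siblings, and for the limit law of $M_n$ we find the critical value of $\gamma$.\medskip

Precise large deviation expansions, as in \cite{Nagaev,DG}, are not available for tails as rough as \eqref{eq:intro}. We prove a ratio limit theorem instead. It shows that the small steps smooth out the tail, and it is based on the entropy argument of Csisz\'ar \cite{Csiszar} for conditional limit theorems.\medskip

Section~\ref{sec:prel} describes the model and Section~\ref{sec:main} contains the results. In Section~\ref{sec:trim} we discard the particles that do not matter. In Section~\ref{sec:dec} we state the ratio limit theorem and decouple the remaining particles. The main theorems are proved in Section~\ref{sec:lim} and the ratio limit theorem in Section~\ref{sec:LD}. Two auxiliary lemmas and a counterexample are left to the appendix.\medskip

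The letters $C$ and $c$ stand for positive constants which do not depend on $n$ and may differ between occurrences. Inequalities are claimed for large $n$ only. ``With high probability'' means with probability tending to one. We put $\max\emptyset=-\infty$, $x^+=\max\{x,0\}$ and $\eta(f)=\int f\,\ud\eta$.

\section{Preliminaries}\label{sec:prel}

Write $\xi=\sum_{i=1}^N\delta_{X_i}$ with $X_1\ge\dots\ge X_N$, and put $X_1=-\infty$ if $N=0$. A particle $v$ has generation $|v|$, position $V(v)$ and children $v1,\dots,vN(v)$, ordered from right to left. Thus $\Lambda_n=\sum_{|v|=n}\delta_{V(v)}$, and $Z_n=\Lambda_n(\R)$ is a Galton--Watson process.

\begin{as}\label{as:BP}
We have $m=\E[N]\in(1,\infty)$ and $\E[N\log^+N]<\infty$.
\end{as}

By the Kesten--Stigum theorem \cite{AN}, $W=\lim_n m^{-n}Z_n$ is a.s.\ positive on the event of survival. We write $\P^*$ for the probability conditioned on this event. The function $\phi(s)=\E[e^{-sW}]$ is continuous and strictly decreasing, and $\phi(ms)=\E[\phi(s)^N]$.

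Let $X$ have the law $\E[\xi(\cdot)]/m$, and let $S_n$ be the random walk with step $X$. The expected number of particles of generation $n$ whose ancestral steps have a given property is $m^n$ times the probability that the steps of $S_n$ have it. We use this many-to-one formula without further comment.

\begin{as}\label{as:RW}
We have $\E[X]=0$ and $\E[X^2]=1$.
\end{as}

An affine change of the displacements transforms $\Lambda_n$ affinely. So Assumption~\ref{as:RW} only asks that $X$ be non-constant with finite variance. We give all examples before this normalisation.\medskip

Let $\Mcal_p$ be the space of Radon point measures on $(-\infty,\infty]$ with the vague topology, and let $\Rightarrow$ denote convergence in law in $\Mcal_p$. It is equivalent to convergence of the Laplace functionals \cite[Proposition 3.19]{Resnick}. It suffices to test them on the cone $\Kcal$ of bounded, continuous, nondecreasing functions which vanish near $-\infty$. Indeed, differences of such functions approximate any compactly supported continuous function uniformly, with supports in a fixed compact set. The following terminology is from \cite{SZ}.

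\begin{definition}
Let $\Delta$ be a point process with $\max\Delta=0$. Let $\sum_k\delta_{\iota_k}$ be a Poisson process with intensity $e^{-x}\ud x$ and let $\Delta_k$ be copies of $\Delta$, all independent of each other and of $W$. The randomly shifted decorated Poisson process $\1_{\{W>0\}}\sum_k\shift_{\iota_k+\log W}\Delta_k$ is denoted by ${\rm SDPPP}(e^{-x}\ud x,\Delta,\log W)$.
\end{definition}

As in the regularly varying case \cite{BHR17,BHR18}, a cluster of extremal particles will consist of the descendants of one litter after a geometric number of generations. Let $Z^{(1)},Z^{(2)},\dots$ be copies of the process $Z$, and let $\P[\tau=j]=(m-1)m^{-j-1}$ for $j\ge0$. Take these objects independent of each other and of $\xi$, and put
\[
\Gamma_j=\sum_{i=1}^N Z_j^{(i)}\delta_{X_i},\qquad \Gamma=\Gamma_\tau,\qquad Y=\max\Gamma .
\]
The tail that governs the extremes is
\[
G(x)=\frac{\P[Y>x]}{m-1},\qquad R(x)=-\log G(x).
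\]
If $N\ge1$ a.s., then simply $Y=X_1$. In general $Y\le X_1$, with equality on $\{\tau=0\}$, so
\begin{equation}\label{eq:GX}
\P[X_1>x]/m\le G(x)\le \P[X_1>x]/(m-1).
\end{equation}

\section{Main results}\label{sec:main}

Fix $r\in(0,1)$ and a positive sequence $a_n$ which is regularly varying with index $1/r-1$. Put
\[
L_n=1+n/a_n^2,\qquad w_n=a_nL_n,\qquad \gamma_r=r\max\{1-r,\,2r-1\}.
\]
Our only restriction on the dependence is the following.

\begin{as}\label{as:litter}
For some $\gamma\in(0,\gamma_r)$ and all large $x$,
\begin{equation}\label{eq:litter}
\E\left[\left(\xi(x,\infty)-e^{x^\gamma}\right)^+\right]\le C\,\P[X_1>x].
\end{equation}
\end{as}

Inequality \eqref{eq:litter} holds for every $\gamma>0$ in each of the following cases.
\begin{itemize}
\item $N$ is bounded.
\item $\E[\exp\{N^\epsilon\}]<\infty$ for some $\epsilon>0$, and $\P[X_1>x]\ge e^{-x}$ for large $x$.
\item $\xi$ consists of the first $N$ terms of a sequence of identically distributed, arbitrarily dependent variables, and the sequence is independent of $N$. Here $\E[\xi(x,\infty)]\le m\P[X_1>x]/\P[N\ge1]$. This covers the i.i.d.\ model.
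\end{itemize}

We say that \eqref{H} holds if there is a real sequence $d_n$ such that
\begin{equation}\label{H}\tag{H}
R(d_n+tw_n)=n\log m+tL_n+o(L_n)\qquad\text{for every }t\in\R .
\end{equation}
As $R$ is monotone, the relation is then locally uniform in $t$, and $d_n$ is within $o(w_n)$ of $\inf\{x:G(x)\le m^{-n}\}$. The condition is not affected by adding a constant to $R$, or by an affine change of the displacements if $a_n$ is rescaled accordingly. When $L_n$ is bounded it reads $m^nG(d_n+ta_n)\to e^{-t}$. For $r>2/3$ it tolerates unbounded errors in $R$, since $L_n$ is then regularly varying with index $3-2/r>0$.

\begin{theorem}\label{thm:max}
Let Assumptions~\ref{as:BP}--\ref{as:litter} hold. There is a sequence $b_n$ such that
\begin{equation}\label{eq:gumbel}
\P[M_n\le b_n+a_nt]\to\E\left[\exp\{-We^{-t}\}\right]\qquad\text{for all }t\in\R
\end{equation}
if and only if \eqref{H} holds. In this case $b_n=d_n+n/(2a_n)+o(w_n)$.

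If $n/a_n^2\to\infty$, in particular if $r>2/3$, no other type of limit is possible. That is, whenever $(M_n-b_n)/a_n$ converges under $\P^*$ to a non-degenerate law on $\R$, condition \eqref{H} holds for a constant multiple of $a_n$.
\end{theorem}

For the point process we need a truncated random walk. Put
\[
D_n=rna_n\log m,\qquad \delta=20^{-1/(1-r)} .
\]
We will see that $d_n\sim D_n$ under \eqref{H}. Call a displacement \emph{big} if it exceeds $\delta D_n$. Let $\hS_k=S_k$ if none of the first $k$ steps is big, and $\hS_k=-\infty$ otherwise. We take this walk independent of $\Gamma$ and define
\begin{equation}\label{eq:bn}
b_n=\inf\left\{b:\ m^n\E[G(b-\hS_n)]\le1\right\}.
\end{equation}

\begin{theorem}\label{thm:pp}
Let Assumptions~\ref{as:BP}--\ref{as:litter} hold with $\gamma<r(1-r)$, and let $\Delta$ be a point process with $\max\Delta=0$. The following are equivalent.
\begin{enumerate}
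\item[(i)] For some centring sequence $b_n$,
\[
\scale_{1/a_n}\shift_{-b_n}\Lambda_n\Rightarrow{\rm SDPPP}(e^{-x}\ud x,\Delta,\log W).
\]
\item[(ii)] Condition \eqref{H} holds and, with $b_n$ from \eqref{eq:bn} and for every $t\in\R$, the law of $\scale_{1/a_n}\shift_{-Y}\Gamma$ given $\{\hS_n+Y>b_n+ta_n\}$ converges to the law of $\Delta$.
\end{enumerate}
In this case \eqref{eq:bn} is a valid centring in {\rm(i)}. Under \eqref{H}, the second condition in {\rm(ii)} holds in particular if
\begin{equation}\label{eq:D0}
\P\left[\scale_{1/a_n}\shift_{-Y}\Gamma\in\cdot\mid Y>x_n\right]\to\P[\Delta\in\cdot\,]\quad\text{weakly, whenever }x_n\sim d_n .
\end{equation}
\end{theorem}

For the i.i.d.\ model let $\upsilon=\sum_{j\ge0}m^{-j}\P[Z_j>0]$, and let $T$ have the law $\P[T=k]=\upsilon^{-1}\sum_{j\ge0}m^{-j}\P[Z_j=k]$, $k\ge1$.

\begin{corollary}\label{cor:iid}
Consider the i.i.d.\ model under Assumptions~\ref{as:BP} and~\ref{as:RW}. There is a sequence $b_n$ with
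\[
\scale_{1/a_n}\shift_{-b_n}\Lambda_n\Rightarrow{\rm SDPPP}(e^{-x}\ud x,T\delta_0,\log W)
\]
if and only if \eqref{H} holds with $-\log\P[X>x]$ in place of $R(x)$. This is the case under \eqref{eq:intro}, with $a_n=r^{-1}(n\log m)^{1/r-1}$.
\end{corollary}

Suppose that $-\log\P[X>x]$ is, up to an additive $o(1)$, a function whose derivative is regularly varying with index $r-1$. Then \eqref{H} follows from the mean value theorem, with $1/a_n$ equal to that derivative at $d_n$. So Corollary~\ref{cor:iid} contains the convergence in \cite[Theorem 3.1]{DG}, up to a constant shift of the limit. It does so with two moments, and without the conditions on $R''$ and on monotonicity.

The exponent in Assumption~\ref{as:litter} cannot be improved.

\begin{proposition}\label{prop:sharp}
For every $r\in(0,1)$ and $\gamma>\gamma_r$ there are a litter and a scale $a_n$ which satisfy Assumptions~\ref{as:BP} and~\ref{as:RW}, \eqref{eq:litter} and \eqref{H}, but for which \eqref{eq:gumbel} fails for every choice of $b_n$.
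\end{proposition}

\begin{remark}
If $R(x)\sim x^r$, the relation $d_n\sim D_n$ shows that the scale in Corollary~\ref{cor:iid} is, up to asymptotic equivalence, the only regularly varying candidate. Consider two examples in the i.i.d.\ model.

(a) Let $X=\lfloor E\rfloor^{1/r}$ with $E$ standard exponential, so that $-\log\P[X>x]=\lfloor x^r\rfloor+1$. This law is in no max-domain of attraction and is not subexponential. It satisfies \eqref{H} if and only if $r>2/3$.

(b) Let $r>2/3$, $0<c<r/2$ and $-\log\P[X>x]=x^r+cx^{3r-2}\sin(x^{2-2r})$ for large $x$. The first derivative of this function is of order $x^{r-1}$ and the second is $O(x^{-r})=o(x^{2r-2})$. By the von Mises criterion $X$ is in the Gumbel domain of attraction. Near $d_n$, however, the oscillation has amplitude of order $L_n$ and wavelength of order $w_n$, so \eqref{H} fails.
\end{remark}

\begin{remark}
Let $\zeta=\sum_{i\le N}\delta_{\zeta_i}$ be any point process with $\max\zeta=0$ whose size satisfies Assumption~\ref{as:BP}. Let $E$ be an independent standard exponential variable and put $X_i=((E+\zeta_i)^+)^{1/r}$. Then $Y=E^{1/r}$, and \eqref{eq:litter} holds for all $\gamma>0$. With the scale of Corollary~\ref{cor:iid}, conditions \eqref{H} and \eqref{eq:D0} hold with $\Delta=\sum_iZ^{(i)}_\tau\delta_{\zeta_i}$. Thus the decoration need not sit at a single point.
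\end{remark}

\begin{remark}
We keep the Kesten--Stigum condition and the finite variance from \cite{DG}, and we do not treat scales which are not regularly varying. For $r>2/3$ our centring is explicit only up to $o(w_n)$, whereas \cite{DG} computes it up to $o(a_n)$ for smooth tails. For $r>2/3$ we do not claim that the bound $\gamma<r(1-r)$ in Theorem~\ref{thm:pp} is optimal.
\end{remark}

\section{Trimming lemmas}\label{sec:trim}

From now on Assumptions~\ref{as:BP}--\ref{as:litter} are in force. We abbreviate
\[
\theta=1/a_n,\qquad\lambda=\theta/r,\qquad\text{so that}\qquad\theta w_n=L_n,\qquad\lambda D_n=n\log m .
\]
The sequences $L_n$, $w_n$ and $D_n$ are regularly varying with indices $(3-2/r)^+<1$, $\gamma_r/r^2<1/r$ and $1/r$. Fix an increasing concave function $R_0$ on $[0,\infty)$, regularly varying with index $r$, such that $R_0(0)=0$ and $R_0(D_n)\sim n\log m$. It exists by the standard results on asymptotic inverses and monotone equivalents \cite[Section 1.5]{BGT}. Most of our estimates need only the rough bound
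\begin{equation}\label{E}\tag{E}
\liminf_{x\to\infty}R(x)/R_0(x)\ge1 .
\end{equation}
The first lemma will supply it in both directions of Theorem~\ref{thm:max}. This lemma and the next are proved in the appendix.

\begin{lemma}\label{lem:env}
Suppose that a sequence $x_n$ satisfies $R(x_n+Cw_n)\ge n\log m-CL_n$ and
\begin{equation}\label{eq:incr}
x_{n'}-x_n=(n'-n)a_n\log m+o(w_n)\qquad\text{whenever }n'=n+O(L_n).
\end{equation}
Then $x_n\sim D_n$, \eqref{E} holds, and
\[
m^nG(x_n-z)\le\exp\{CL_n+2\lambda z^+\}\qquad\text{for all }z\in\R .
\]
Under \eqref{H} the hypotheses are satisfied by $x_n=d_n$.
\end{lemma}

Let $\hat X=\hS_1$ and $\varphi(s)=\E[e^{s\hat X}]$. Both depend on $n$.

\begin{lemma}\label{lem:mom}
Assume \eqref{E}.
\begin{enumerate}
\item[(a)] $\E[e^{cR_0(X^+)}]<\infty$ for every $c<1$, and $m^n\P[X_1>2D_n]$ decays exponentially.
\item[(b)] $16\lambda x\le0.9R_0(x)$ for $0\le x\le\delta D_n$, and $n\E[e^{3\lambda\hat X};\hat X>a_n]\to0$.
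\item[(c)] $\log\varphi(u\theta)\sim u^2\theta^2/2$ for fixed $u\in(0,16/r]$. Hence $\E[e^{s\hS_k^+}]\le2e^{Ck\theta^2}$ for all $k$ and $0\le s\le16\lambda$.
\end{enumerate}
\end{lemma}

As in \cite{DGH,DG}, we sort the particles by the number of big displacements along their ancestral line. Let $\Xi_k$ be the point process of those particles of generation $k$ which have exactly one big displacement, and for which it is at most $2D_n$.

\begin{lemma}\label{lem:one}
Assume \eqref{E} and let $x_n\sim D_n$. With high probability $\Lambda_n$ and $\Xi_n$ coincide on $[x_n,\infty)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mom}(a), with high probability no displacement up to generation $n$ exceeds $2D_n$. Let $\psi(u)=\min\{20u,u^r,1\}$ for $u\ge0$. Then $\psi(u)=20u$ on $[0,\delta]$ and $\psi(u)\ge\min\{u,1\}$. We have
\[
(n\log m)\,\psi(x/D_n)\le(1+o(1))R_0(x)\qquad\text{uniformly in }x\ge0,
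\]
by regular variation on $[\delta D_n,D_n]$, by concavity below this interval and by monotonicity above it. For fixed $x$ the left hand side tends to $0$. By dominated convergence, $\E[m^{cn\psi(X^+/D_n)}]\to1$ for every $c<1$.

Let $u_1,\dots,u_n\ge0$ satisfy $\sum u_k\ge x_n/D_n$, and suppose that the number of $u_k$ exceeding $\delta$ is not one. We claim that $\sum\psi(u_k)\ge1+\epsilon$ for a fixed $\epsilon>0$. If no $u_k$ exceeds $\delta$, the sum is at least $19$. If two of them exceed $3/4$, it is at least $3/2$. Otherwise some $u_k$ lies in $(\delta,3/4]$, where $\psi(u)-u$ is bounded away from $0$, and the other terms contribute at least $1-u_k-o(1)$. This proves the claim.

By Markov's inequality, the expected number of particles in $[x_n,\infty)$ which do not have exactly one big displacement is at most $m^{n-c(1+\epsilon)n+o(n)}$. It remains to take $c$ close to $1$.
\end{proof}

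Let $\hV(v)=V(v)$ if there is no big displacement on the line of $v$, and $\hV(v)=-\infty$ otherwise. Atoms at $-\infty$ are discarded. Put $\hat\Lambda_j=\sum_{|v|=j}\delta_{\hV(v)}$, let $\hat\Lambda_j^{(i)}$, $i\ge1$, be independent copies of it which are independent of $\xi$, and define
\[
\Theta_j=\sum_{i:\ \delta D_n<X_i\le2D_n}\shift_{X_i}\hat\Lambda_j^{(i)} .
\]
Splitting according to the time of the big jump, we get
\[
\Xi_k=\sum_{j=0}^{k-1}\Xi_{k,j},\qquad\Xi_{k,j}=\sum_{|v|=k-1-j}\shift_{\hV(v)}\Theta_j^v ,
\]
where $\Theta^v_j$ is the copy of $\Theta_j$ built from the descendants of $v$.

Next we control the motion after the jump. Let $\rho_n=\lceil\exp\{(2D_n)^\gamma\}\rceil$ and
\[
M_j^*=\max_{i\le\rho_n}\big(\max\hat\Lambda_j^{(i)}\big)^+ .
\]
Put $y_n=n^\beta$, where $\beta>\gamma/r^2$ is so close to $\gamma/r^2$ that
\begin{equation}\label{eq:yn}
\lambda y_n=o(L_n),\qquad\text{and}\qquad\lambda y_n\to0\quad\text{if }\gamma<r(1-r).
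\end{equation}
Note that $\log\rho_n=o(R_0(y_n))$. Let $\Theta_j'$ be the part of $\Theta_j$ which comes from the indices $i$ with $\max\hat\Lambda_j^{(i)}>y_n$.

\begin{lemma}\label{lem:after}
Assume \eqref{E}. For all $j\ge0$ and $x\in\R$,
\begin{gather}
\P[\max\Theta_j>x]\le C\,\E[G(x-M^*_j)],\label{eq:theta}\\
\P[\max\Theta'_j>x]\le C\,\E[G(x-M^*_j);M_j^*>y_n],\label{eq:theta'}\\
\E[e^{3\lambda M_j^*}]\le Ce^{3\lambda y_n}m^{j/2}.\label{eq:Mstar}
\end{gather}
Moreover $\E[e^{3\lambda M_j^*};M^*_j>y_n]\to0$ for fixed $j$.
\end{lemma}

\begin{proof}
The indices $i\le\rho_n$ can produce an atom above $x$ only if $X_1+M_j^*>x$. By \eqref{eq:GX} this has probability at most $m\E[G(x-M_j^*)]$. For any $z$, the expected number of $i>\rho_n$ with $\max\{z,\delta D_n\}<X_i\le2D_n$ is at most $CG(z)$, by \eqref{eq:litter} and \eqref{eq:GX}. So the indices $i>\rho_n$ produce an atom above $x$ with probability at most $C\E[G(x-\max\hat\Lambda_j)]$. This gives \eqref{eq:theta}, and the same argument gives \eqref{eq:theta'}.

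If $m^j\ge\rho_n$, then Jensen's inequality and $\varphi(15\lambda)\le m^{1/2}$ yield
\[
\E[e^{3\lambda M_j^*}]\le\left(1+\rho_nm^j\varphi(15\lambda)^j\right)^{1/5}\le2m^{j/2}.
\]
Now let $m^j<\rho_n$. Since $R_0$ is subadditive, Lemma~\ref{lem:mom}(a) gives $\P[S_j>y]\le C^je^{-R_0(y)/2}$. By the Cauchy--Schwarz inequality,
\[
\E[e^{3\lambda M_j^*};M_j^*>y_n]\le\rho_nm^j\varphi(6\lambda)^{j/2}\,\P[S_j>y_n]^{1/2}\le\rho_n^Ce^{-R_0(y_n)/4}\to0 .
\]
Both remaining claims follow.
\end{proof}

A union bound and \eqref{eq:theta} give, with $\hS$ and $M^*_j$ independent,
\begin{equation}\label{eq:union}
\P[\max\Xi_{k,j}>x]\le Cm^{k-j}\,\E\big[G(x-\hS_{k-1-j}-M_j^*)\big].
\end{equation}

\section{Decoupling}\label{sec:dec}

We turn to the motion before the jump. For $g\colon\R\to[0,\infty)$ put $g(-\infty)=0$ and
\[
\op_kg(z)=\E[g(z+\hS_k)].
\]
In this section $\bar n$ denotes integers with $\bar n\le n$ and $\bar n\sim n$. Functions $h_0,\dots,h_{\bar n}$, which depend on $n$, are said to satisfy \eqref{B} if for some $\epsilon_n\to0$
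\begin{equation}\label{B}\tag{B}
h_k(y)\le C\exp\{3\lambda y^++\epsilon_nk\}\qquad\text{for all }0\le k\le\bar n,\ y\in\R .
\end{equation}
We call a sequence of nondecreasing functions $g_n\ge0$ \emph{admissible} if
\[
\log g_n(tw_n)=tL_n+o(L_n)\quad(t\in\R),\qquad g_n(z)\le e^{CL_n+2\lambda z^+}\quad(z\in\R).
\]
Under \eqref{H}, Lemma~\ref{lem:env} shows that
\[
g^0_n(z)=m^nG(d_n-z)
\]
is admissible. An admissible function is exponential only up to a factor $e^{o(L_n)}$. The next theorem, proved in Section~\ref{sec:LD}, says that averaging along the walk makes it locally exponential up to a factor $1+o(1)$.

\begin{theorem}\label{thm:LD}
Assume \eqref{E}. Let $g_n$ be admissible and $z_n=O(w_n)$. Then
\begin{equation}\label{eq:logLD}
\log\op_{\bar n}g_n(z_n)=\theta z_n+n\theta^2/2+o(L_n),
\end{equation}
and the event $\{|\hS_{\bar n}|>w_n\log n\}$ contributes a vanishing fraction of $\op_{\bar n}g_n(z_n)$. The functions
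\[
h_k(y)=\op_{\bar n-k}g_n(z_n+y)/\op_{\bar n}g_n(z_n)
\]
satisfy \eqref{B}, and $h_k(ta_n)\to e^t$ for fixed $k$, locally uniformly in $t$.
\end{theorem}

Take in particular $z_n=\sup\{z:\op_{\bar n}g_n(z)\le1\}$. Then $\op_{\bar n}g_n(z_n-\epsilon a_n)\le1\le\op_{\bar n}g_n(z_n+\epsilon a_n)$ for every $\epsilon>0$, and the theorem gives
\begin{equation}\label{eq:zn}
z_n=-n\theta/2+o(w_n),\qquad\op_{\bar n}g_n(z_n)\to1 .
\end{equation}

The following lemma passes from the random walk to the tree. We truncate the litter sizes, as in classical proofs of the Kesten--Stigum theorem \cite{AH}.

\begin{lemma}[Decoupling lemma]\label{lem:dec}
Assume \eqref{E}. Let $g_n\ge0$ be measurable, and put $h_k=\op_{\bar n-k}g_n$ and $p_v=m^{-\bar n}g_n(\hV(v))$. Suppose that along some subsequence \eqref{B} holds and $h_k(y)\to\kappa\in[0,\infty)$ for all fixed $k$ and $y$. Then along this subsequence, in probability,
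\[
\sum_{|v|=\bar n}p_v\to\kappa W,\qquad\prod_{|v|=\bar n}(1-p_v)\to e^{-\kappa W}.
\]
\end{lemma}

\begin{proof}
By \eqref{B} and Lemma~\ref{lem:mom}(c),
\begin{equation}\label{eq:sq}
\E[h_k(\hS_k)^2]\le Cm^{k/4},\qquad0\le k\le\bar n .
\end{equation}
In particular $\E[\sum p_v^2]\to0$, so it suffices to treat $\Sigma=\sum p_v$. Fix $k_0$. Let $\Sigma'$ be the sum of $p_v$ over those $v$ for which $N(u)\le m^{|u|/2}$ for all ancestors $u$ with $k_0\le|u|<\bar n$.

Realise $X$ jointly with a litter size $\tilde N$, by giving $(X,\tilde N)$ the law $m^{-1}\E[\sum_{i\le N}\delta_{(X_i,N)}]$. Along an ancestral line these pairs are i.i.d.\ in the many-to-one formula. Hence
\[
\E[\Sigma-\Sigma']\le\sum_{k=k_0}^{\bar n-1}\E[h_1(\hat X);\tilde N>m^{k/2}]\le C\sum_{k\ge k_0}\P[\tilde N>m^{k/2}]+Cn\E[e^{3\lambda\hat X};\hat X>a_n].
\]
The series converges because $\E[\log\tilde N]=\E[N\log^+N]/m<\infty$. The last term tends to $0$ by Lemma~\ref{lem:mom}(b).

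Let $\Fcal_k$ be generated by the first $k$ generations. For $k_0\le k<\bar n$ we have $\E[\Sigma'|\Fcal_{k+1}]=\sum_{|u|=k}\zeta_u$, where the $\zeta_u$ are independent given $\Fcal_k$ and
\[
0\le\zeta_u\le\1_{\{N(u)\le m^{k/2}\}}\,m^{-k-1}\sum_{i\le N(u)}h_{k+1}(\hV(ui)).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:sq}, the martingale increment $\E[\Sigma'|\Fcal_{k+1}]-\E[\Sigma'|\Fcal_k]$ has second moment at most
\[
\E\Big[\sum_{|u|=k}\zeta_u^2\Big]\le m^{k/2}m^{-k-1}\E[h_{k+1}(\hS_{k+1})^2]\le Cm^{-k/4}.
\]
Consequently $\limsup_n\E\big|\Sigma-\E[\Sigma|\Fcal_{k_0}]\big|\to0$ as $k_0\to\infty$. Finally, as $n\to\infty$,
\[
\E[\Sigma|\Fcal_{k_0}]=m^{-k_0}\sum_{|u|=k_0}h_{k_0}(\hV(u))\to\kappa m^{-k_0}Z_{k_0}\quad\text{a.s.},
\]
and the right hand side tends to $\kappa W$ as $k_0\to\infty$.
\end{proof}

\section{Convergence of the point processes}\label{sec:lim}

We begin with a Cox approximation which does not assume \eqref{H}, so that it can be used in both directions. Fix a sequence $x_n$ and a nondecreasing function $f\colon\R\to[0,\infty]$ which vanishes on $(-\infty,-c_f]$. Put
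\[
F(\eta,y)=1-\exp\Big\{-\int f\Big(\frac{z+y-x_n}{a_n}\Big)\eta(\ud z)\Big\},\qquad\Psi_n(t)=\frac{m^n}{m-1}\E[F(\Gamma,\hS_n+ta_n)].
\]
For $f=\infty\cdot\1_{(0,\infty)}$ we have $F(\eta,y)=\1_{\{\max\eta+y>x_n\}}$. Weak convergence of monotone functions means convergence at the continuity points of the limit. We write $\Xi_n^J=\sum_{j<J}\Xi_{n,j}$.

\begin{proposition}\label{prop:cox}
Assume \eqref{E}, $\gamma<r(1-r)$ and $x_n\sim D_n$, and let $g_n(z)=m^nG(x_n-z)$. Suppose that along a subsequence the functions $h_k=\op_{n-k}g_n$ satisfy \eqref{B} and $\Psi_n\to\Psi$ weakly. Then along this subsequence
\[
\E[1-F(\Lambda_n,ta_n)]\to\phi(\Psi(t))\qquad\text{at every continuity point $t$ of $\Psi$.}
\]
\end{proposition}

\begin{proof}
Let $u_j(y)=m^n\E[F(\Gamma_j,y)]$ and $\tilde u_j(y)=m^n\E[F(\Theta_j,y)]$. By \eqref{eq:GX} and \eqref{eq:theta},
\[
u_j(y)\le mg_n(y+c_fa_n),\qquad\tilde u_j(y)\le C\E[g_n(y+c_fa_n+M_j^*)].
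\]
Hence $\op_{n-k}u_j$ satisfies \eqref{B} uniformly in $j$. By \eqref{eq:yn} and \eqref{eq:Mstar}, so does $\op_{n-k}\tilde u_j$ for each fixed $j$.

\emph{Step 1: comparison of the clusters.} For nondecreasing functions $p,q$ depending on $n$, write $p\approx q$ if for all $t<t'$ we have $p(ta_n)\le q(t'a_n)+o(1)$ and $q(ta_n)\le p(t'a_n)+o(1)$. We claim that for fixed $j$ and $k$
\begin{equation}\label{eq:approx}
\op_{n-k}\tilde u_j\approx\op_{n-k}u_j\approx\op_nu_j .
\end{equation}
The second relation follows from $\op_n=\op_k\op_{n-k}$ and \eqref{B}, because $\hS_k/a_n\to0$ in probability and $e^{3\lambda\hS_k^+}$ is bounded in $L^2$.

For the first relation, build $\Gamma_j$ and $\Theta_j$ from the same litter and the same subtrees. Then $F(\Theta_j-\Theta_j',y)\le F(\Gamma_j,y+y_n)$, so \eqref{eq:theta'} gives
\[
\tilde u_j(y)\le u_j(y+y_n)+C\E[g_n(y+c_fa_n+M_j^*);M_j^*>y_n].
\]
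Apply $\op_{n-k}$ at the point $ta_n$. The last term then tends to $0$ by \eqref{B} and Lemma~\ref{lem:after}. As $y_n=o(a_n)$, this is one of the two inequalities.

For the other, let $\alpha(x)=\E[F(\hat\Lambda_j,x+y_n)]$ and $\alpha^0(x)=\E[F(Z_j\delta_0,x)]$. Let $A_n$ be the event that $\hV(v)<-y_n$ for some $|v|=j$. Off $A_n$ we have $F(\hat\Lambda_j,x+y_n)\ge F(Z_j\delta_0,x)$. Moreover $\E[Z_j;A_n]\to0$ and
\[
\1_{\{Z_j>0\}}F(\delta_0,x)\le F(Z_j\delta_0,x)\le Z_jF(\delta_0,x).
\]
Therefore $\alpha\ge(1-o(1))\alpha^0$ uniformly on $\R$. Suppose that $y\le D_n/2$ and $X_1\le2D_n$. Then every $i$ with $\alpha^0(y+X_i)>0$ appears in the sum defining $\Theta_j$, so
\[
\E[F(\Theta_j,y+y_n)|\xi]\ge1-\prod_{i\le N}\big(1-(1-o(1))\alpha^0(y+X_i)\big)\ge(1-o(1))\E[F(\Gamma_j,y)|\xi].
\]
The last step uses that $s\mapsto1-\prod_i(1-s\alpha_i)$ is concave on $[0,1]$ for $\alpha_i\in[0,1]$. It follows that for all $y$
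\[
\tilde u_j(y+y_n)\ge(1-o(1))u_j(y)-m^n\P[X_1>2D_n]-m^n\1_{\{y>D_n/2\}} .
\]
Apply $\op_{n-k}$ at $ta_n$ once more. Both error terms vanish by Lemma~\ref{lem:mom}, since Markov's inequality with the exponent $4\lambda$ gives $\P[ta_n+\hS_{n-k}>D_n/2]\le m^{-2n}e^{CL_n}$. This proves \eqref{eq:approx}.

\emph{Step 2: late jumps.} By Helly's theorem, every subsequence has a further subsequence along which $t\mapsto\op_nu_j(ta_n)$ converges weakly for all $j$, say to $\Psi^{(j)}$. For $t$ outside a countable set, all $\Psi^{(j)}$ are continuous at $t$ and, by dominated convergence, $\Psi(t)=\sum_jm^{-j-1}\Psi^{(j)}(t)$. By monotonicity it suffices to prove the proposition along such a subsequence and for such $t$.

Let $\Gcal_k$ be generated by $\Fcal_k$ and by the entire subtrees rooted at those particles of generations $1,\dots,k$ whose own displacement is big. Given $\Gcal_k$, the subtrees of the particles $|v|=k$ with $\hV(v)>-\infty$ are independent copies of the BRW. Also $\Xi_{n,j}$ is $\Gcal_{n-j}$-measurable. By \eqref{eq:approx} we may apply Lemma~\ref{lem:dec} with $\bar n=n-1-j$ to the function $m^{-j-1}\tilde u_j(ta_n+\cdot)$. We get, in probability,
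\begin{align*}
\E[1-F(\Xi_{n,j},ta_n)\,|\,\Gcal_{n-1-j}]&=\prod_{|v|=n-1-j}\big(1-m^{-n}\tilde u_j(ta_n+\hV(v))\big)\\
&\to\exp\{-m^{-j-1}\Psi^{(j)}(t)W\}.
\end{align*}
Fix $J$. For $j<J$ we may replace $W$ on the right by the $\Gcal_{n-J}$-measurable variable $m^{J-n}Z_{n-J}$. The functional $1-F$ is multiplicative and takes values in $[0,1]$. Conditioning successively on $\Gcal_{n-1},\dots,\Gcal_{n-J}$ therefore gives
\[
\E[1-F(\Xi_n^J,ta_n)]\to\phi\Big(\sum_{j<J}m^{-j-1}\Psi^{(j)}(t)\Big).
\]

\emph{Step 3: early jumps.} By \eqref{eq:union}, \eqref{B} and \eqref{eq:Mstar},
\[
\sum_{j=J}^{n-1}\P[\max\Xi_{n,j}>x_n-(t+c_f)a_n]\le C\sum_{j=J}^{n-1}m^{-j}\E[h_{j+1}((t+c_f)a_n+M_j^*)]\le Cm^{-J/4}.
\]
Let $J\to\infty$ and use Lemma~\ref{lem:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}, sufficiency]
Assume \eqref{H}. Then \eqref{E} holds and $g_n^0$ is admissible.

Suppose first that $\gamma<r(1-r)$. The sequence \eqref{eq:bn} is $b_n=d_n-z_n$, with $z_n$ as in \eqref{eq:zn} for $g_n^0$ and $\bar n=n$. By Theorem~\ref{thm:LD}, Proposition~\ref{prop:cox} applies with $x_n=b_n$, $f=\infty\cdot\1_{(0,\infty)}$ and $\Psi(t)=e^t$. This is \eqref{eq:gumbel}.

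In the remaining case $r>2/3$, so $L_n\to\infty$. Let $J=J_n$ be any integers with $1\le J=o(L_n)$, and put
\[
g_n^J(z)=m^{n-J}\P[\max\Xi_J>d_n-z].
\]
We check that $g^J_n$ is admissible. By \eqref{eq:union},
\[
g_n^J(z)\le C\sum_{j<J}m^{-j}\E[g_n^0(z+U_j)],\qquad U_j=\hS^+_{J-1-j}+M_j^* .
\]
Here $\sum_{j<J}m^{-j}\E[e^{3\lambda U_j}]\le e^{o(L_n)}$, by Lemma~\ref{lem:mom}(c), \eqref{eq:yn} and \eqref{eq:Mstar}. Admissibility of $g^0_n$ gives, uniformly in $y\ge0$,
\[
g_n^0(z+y)\le e^{CL_n+2\lambda z^++2\lambda y},\qquad g_n^0(tw_n+y)\le e^{tL_n+o(L_n)+3\lambda y}.
\]
For the second bound use local uniformity when $y\le Aw_n$ and the first bound when $y>Aw_n$, with $A$ a large constant. Both upper bounds required of $g_n^J$ follow.

For the lower bound choose $K$ with $c=\P[\xi[-K,K]\ge1]>0$. With probability at least $c^J$, some particle of generation $J-1$ has all its ancestral steps in $[-K,K]$. Since $KJ=o(w_n)$, \eqref{eq:GX} and Lemma~\ref{lem:mom}(a) give
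\[
g_n^J(tw_n)\ge(c/m)^Jm^n\,\P[d_n-tw_n+KJ<X_1\le2D_n]=e^{tL_n+o(L_n)}.
\]
So $g_n^J$ is admissible. By the branching property,
\[
\P[\max\Xi_n^J\le d_n-z]=\E\Big[\prod_{|v|=n-J}\big(1-m^{J-n}g_n^J(z+\hV(v))\big)\Big].
\]
Theorem~\ref{thm:LD}, \eqref{eq:zn} and Lemma~\ref{lem:dec} with $\bar n=n-J$ now show that $\max\Xi^J_n$ satisfies \eqref{eq:gumbel} with some centring $b_n^J=d_n+n\theta/2+o(w_n)$.

It remains to choose $J$. We compare with the constant choice $J=1$. For fixed $t$, by \eqref{eq:union}, Theorem~\ref{thm:LD} for $g_n^0$ and \eqref{eq:Mstar},
\[
\sum_{j=J}^{n-1}\P[\max\Xi_{n,j}>b_n^1-ta_n]\le C\,\op_ng_n^0(d_n-b_n^1)\,e^{3\lambda y_n}m^{-J/4}.
\]
By \eqref{eq:logLD} and \eqref{eq:yn}, the factor $\op_ng_n^0(d_n-b_n^1)e^{3\lambda y_n}$ is $e^{o(L_n)}$. It depends on neither $J$ nor $t$. Hence we can choose $J=o(L_n)$ such that the bound tends to $0$ for all $t$. Since $\max\Xi_n^J\ge\max\Xi_n^1$, Lemma~\ref{lem:one} yields
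\[
\limsup_n\P[M_n\ne\max\Xi_n^J]\le\lim_n\P[Z_n>0,\ \max\Xi_n^1\le b_n^1-ta_n]=\E[e^{-We^t};W>0].
\]
Letting $t\to\infty$ proves \eqref{eq:gumbel} with $b_n=b_n^J$.

In both cases the expansion of $b_n$ comes from \eqref{eq:zn}. It holds for every valid centring, because \eqref{eq:gumbel} determines $b_n$ up to $o(a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}, necessity]
Suppose that $\P[M_n\le b_n+a_nt]\to\Phi(t)$ weakly. We treat two cases together: either $\Phi(t)=\phi(e^{-t})$, or $L_n\to\infty$ and the limit under $\P^*$ is an arbitrary non-degenerate law on $\R$.

\emph{Step 1: increments of $b_n$.} Condition on the first generation. Since $a_n\to\infty$, we get $\P[M_{n+1}\le b_n+a_nt]\to\E[\Phi(t)^N]$ weakly. As $a_{n+1}\sim a_n$, the convergence of types theorem gives $(b_{n+1}-b_n)/a_n\to b$, where $\Phi(t-b)=\E[\Phi(t)^N]$. In the first case $b=\log m$. In the second case $b>0$, because $\E[s^N]<s$ for $s\in(\P[W=0],1)$. We then multiply $a_n$ by a constant and shift $b_n$ by a multiple of $a_n$. So in both cases we may assume that
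\begin{equation}\label{eq:nec}
b_{n+1}-b_n\sim a_n\log m,\qquad\liminf_n\P[M_n>b_n]>0 .
\end{equation}

\emph{Step 2: an a priori bound.} Fix $c_0>0$ with $\P[W>2c_0]>3c_0$, and fix $t_0$ with $\P[M_n>b_n+t_0a_n]\le c_0$ for large $n$. Suppose that, with probability at least $2c_0$, generation $n-1$ has at least $K$ particles in $[z,\infty)$. Then $p=\P[X_1>b_n+t_0a_n-z]$ satisfies $2c_0(1-(1-p)^K)\le c_0$. Hence
\begin{equation}\label{eq:count}
G(b_n+t_0a_n-z)\le C/K .
\end{equation}
Since $w_n^2\ge n$, Chebyshev's inequality shows that on average at most $m^{n-1}/A^2$ particles of generation $n-1$ lie below $-Aw_n$. So for a large constant $A$ we can take $z=-Aw_n$ and $K=c_0m^{n-1}$. Together with \eqref{eq:nec}, this verifies the hypotheses of Lemma~\ref{lem:env} for $x_n=b_n$. Thus $b_n\sim D_n$, \eqref{E} holds, and
\begin{equation}\label{eq:apriori}
g_n(z):=m^nG(b_n-z)\le e^{CL_n+2\lambda z^+}.
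\end{equation}
We will show that
\begin{equation}\label{eq:goal}
\log g_n(tw_n)=tL_n-n\theta^2/2+o(L_n)\qquad\text{for all }t\in\R .
\end{equation}
This is automatically locally uniform, and it gives \eqref{H} with $d_n=b_n-n\theta/2$. It suffices to prove \eqref{eq:goal} along subsequences on which $n\theta^2$ converges in $[0,\infty]$.

\emph{Step 3: $n\theta^2\to\sigma^2<\infty$.} Then $\Phi(t)=\phi(e^{-t})$ and $r\le2/3$, so $\gamma<r(1-r)$. By \eqref{eq:apriori} and Lemma~\ref{lem:mom}(c), the functions $\op_{n-k}g_n$ satisfy \eqref{B}. Let $g_\infty$ be a weak subsequential limit of $t\mapsto g_n(ta_n)$. Then $g_\infty(t)\le Ce^{2t^+/r}$. By the central limit theorem and uniform integrability, $\op_ng_n(ta_n)\to\E[g_\infty(t+\sigma\mathcal N)]$ weakly, where $\mathcal N$ is standard normal. Proposition~\ref{prop:cox} and the injectivity of $\phi$ give
\[
\E[g_\infty(t+\sigma\mathcal N)]=e^t,\qquad t\in\R .
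\]
It follows that $g_\infty(t)=e^{t-\sigma^2/2}$. This is clear if $\sigma=0$. If $\sigma>0$, the two-sided Laplace transform of $(g_\infty(x)-e^{x-\sigma^2/2})e^{-x^2/(2\sigma^2)}$ vanishes, so the identity holds a.e., and by monotonicity everywhere. This is \eqref{eq:goal}.

\emph{Step 4: $n\theta^2\to\infty$, upper bound.} Now $L_n\sim n\theta^2$, and \eqref{eq:goal} says that $L_n^{-1}\log g_n(tw_n)\to t-1/2$. Fix $\epsilon\in(0,1)$. By Lemma~\ref{lem:dec}, the sum of
\[
p_v=(m\varphi(\theta))^{1-n}e^{\theta\hV(v)},\qquad|v|=n-1,
\]
tends to $W$ in probability. By Lemma~\ref{lem:mom}(c), the terms with $|\hV(v)-w_n|>\epsilon w_n$ have total mean at most
\[
\sum_\pm e^{\mp\epsilon(1\pm\epsilon)L_n}\big(\varphi((1\pm\epsilon)\theta)/\varphi(\theta)\big)^{n-1}=e^{-(\epsilon^2/2+o(1))L_n}.
\]
Each of the other terms is at most $m^{-n}e^{(1/2+\epsilon+o(1))L_n}$. So \eqref{eq:count} applies with $z=(1-\epsilon)w_n$ and $K=m^ne^{-(1/2+\epsilon+o(1))L_n}$. As $a_n=o(w_n)$, we obtain
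\begin{equation}\label{eq:up1}
\log g_n((1-2\epsilon)w_n)\le(1/2+2\epsilon)L_n .
\end{equation}
This holds eventually along every sequence of indices on which $L_n\to\infty$. In particular it holds along $n'=n+\lfloor sL_n/\log m\rfloor$ for any fixed $s\in\R$, since $L_{n'}\sim L_n$. We also have $w_{n'}\sim w_n$ and, by \eqref{eq:nec},
\begin{equation}\label{eq:shiftn}
g_{n'}(z)=e^{sL_n+O(1)}g_n(z-sw_n+o(w_n)).
\end{equation}
Since $s$ and $\epsilon$ are arbitrary, \eqref{eq:up1} and \eqref{eq:shiftn} yield
\begin{equation}\label{eq:up2}
L_n^{-1}\log g_n(tw_n)\le t-1/2+o(1)
\end{equation}
for every $t$. By monotonicity this is locally uniform.

\emph{Step 5: $n\theta^2\to\infty$, lower bound.} By \eqref{eq:shiftn} it suffices to show that $\log g_n((1+\epsilon)w_n)>(1/2-2\epsilon)L_n$ eventually, along every sequence on which $L_n\to\infty$. Suppose that this fails along a subsequence. We claim that along it, for all real $t$,
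\begin{equation}\label{eq:tangent}
L_n^{-1}\log g_n(tw_n)\le-\epsilon^2/4+\max_{u\in\{0,\,1-\epsilon,\,1+\epsilon,\,3/r\}}\left(ut-u^2/2\right).
\end{equation}
For $t\ge A$, with $A$ large, take $u=3/r$ and use \eqref{eq:apriori}. For $t\le0$ take $u=0$ and use \eqref{eq:up2} at $0$. On $[0,1-\epsilon]$ take $u=1-\epsilon$, and on $[1+\epsilon,A]$ take $u=1+\epsilon$. On both intervals $ut-u^2/2\ge t-1/2+\epsilon^2/2$, so \eqref{eq:up2} suffices. On $[1-\epsilon,1+\epsilon]$ the left hand side is at most $1/2-2\epsilon$, while $u=1-\epsilon$ gives $ut-u^2/2\ge1/2-\epsilon$. This proves \eqref{eq:tangent}.

Lemma~\ref{lem:mom}(c) gives $\varphi(u\theta)^k\le e^{u^2L_n/2+o(L_n)}$ for $k\le n$ and the three positive values of $u$. So \eqref{eq:union}, \eqref{eq:tangent}, \eqref{eq:Mstar} and \eqref{eq:yn} imply
\[
\P[\max\Xi_n>b_n]\le C\sum_{j<n}m^{-j}\E[g_n(\hS_{n-1-j}+M_j^*)]\le e^{-(\epsilon^2/4+o(1))L_n}\to0 .
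\]
By Lemma~\ref{lem:one} this contradicts \eqref{eq:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Statement (i) implies \eqref{eq:gumbel}, and hence \eqref{H}. By the first part of the sufficiency proof, the centring in (i) then differs from \eqref{eq:bn} by $o(a_n)$. So we may assume \eqref{H} throughout and take $b_n$ from \eqref{eq:bn}. Define measures on $\Mcal_p$ by
\[
\pi_n=\frac{m^n}{m-1}\P\big[\scale_{1/a_n}\shift_{\hS_n-b_n}\Gamma\in\cdot\,\big],\qquad\pi=\int_\R\P[\shift_x\Delta\in\cdot\,]\,e^{-x}\ud x,
\]
and let $B_t=\{\eta:\max\eta>t\}$. By Theorem~\ref{thm:LD} and \eqref{eq:zn}, $\pi_n(B_t)\to e^{-t}=\pi(B_t)$.

On the set where $\max\eta\in\R$, the map $\eta\mapsto(\max\eta,\shift_{-\max\eta}\eta)$ is a homeomorphism onto its image, and it carries $\pi$ to a product measure. Therefore the second condition in (ii) is equivalent to
\begin{equation}\label{eq:alpha}
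\pi_n(\,\cdot\cap B_t)\to\pi(\,\cdot\cap B_t)\quad\text{weakly, for every }t .
\end{equation}
This in turn is equivalent to
\begin{equation}\label{eq:beta}
\int(1-e^{-\eta(f)})\,\pi_n(\ud\eta)\to\int(1-e^{-\eta(f)})\,\pi(\ud\eta)=:I(f)\quad\text{for all }f\in\Kcal .
\end{equation}
Indeed, \eqref{eq:alpha} clearly implies \eqref{eq:beta}. Conversely, take $f_0\in\Kcal$ with $f_0(t)=1$, and subtract \eqref{eq:beta} for $f_0$ from \eqref{eq:beta} for $f+f_0$. This shows that the Laplace functionals of the finite measures $(1-e^{-\eta(f_0)})\pi_n(\ud\eta)$ converge on $\Kcal$. So these measures converge weakly to $(1-e^{-\eta(f_0)})\pi(\ud\eta)$. Multiplying by the bounded and $\pi$-a.e.\ continuous function $\1_{B_t}(\eta)/(1-e^{-\eta(f_0)})$ gives \eqref{eq:alpha}.

The limit process in (i) has the Laplace functional $f\mapsto\phi(I(f))$, and $I(f(\cdot+t))=e^tI(f)$. With $x_n=b_n$, the quantity $\Psi_n(t)$ is the left hand side of \eqref{eq:beta} for the function $f(\cdot+t)$, and \eqref{B} holds by Theorem~\ref{thm:LD}. Hence \eqref{eq:beta} implies (i) by Proposition~\ref{prop:cox}.

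Conversely, assume (i). The functions $\Psi_n$ are monotone and locally bounded uniformly in $n$. By Proposition~\ref{prop:cox}, each weak subsequential limit $\Psi$ satisfies $\phi(\Psi(t))=\phi(e^tI(f))$ at its continuity points. So $\Psi(t)=e^tI(f)$ for all $t$, and \eqref{eq:beta} follows.

Finally, the conditional law in (ii) is a mixture, over the values $s$ of $\hS_n$, of the laws given $\{Y>b_n+ta_n-s\}$. By Theorem~\ref{thm:LD} the mixing measure concentrates on $|s|\le w_n\log n=o(d_n)$. Hence \eqref{eq:D0} is sufficient.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Let $x\to\infty$ and $p=\P[X>x]$. The probability that one child exceeds $x$ and another exceeds $x/2$ is at most $p\,\E[N\min\{1,N\P[X>x/2]\}]=o(p)$. The probability that one child exceeds $x$ and no other exceeds $x/2$ is $(m+o(1))p$. Independently of this event, that child has multiplicity $k\ge1$ in $\Gamma$ with probability $\P[Z_\tau=k]=(m-1)\upsilon\P[T=k]/m$.

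Thus $G(x)\sim\upsilon\P[X>x]$, so the two versions of \eqref{H} are equivalent. Under \eqref{H} we have $d_n/a_n\to\infty$, and the same estimates give \eqref{eq:D0} with $\Delta=T\delta_0$. Now apply Theorem~\ref{thm:pp}. For the last claim take $d_n=(n\log m)^{1/r}$ and note that $1+d_n^{3r-2}$ is of order $L_n$.
\end{proof}

\section{A ratio limit theorem for large deviations}\label{sec:LD}

For probability measures $Q\ll Q^0$ let $H(Q|Q^0)=\int\log(\ud Q/\ud Q^0)\,\ud Q$. We use two standard facts, which are combined in the same way in \cite{Csiszar}. The first is Pinsker's inequality $\int|\ud Q-\ud Q^0|\le\sqrt{2H(Q|Q^0)}$. The second is superadditivity with respect to a product measure: if $Q$ is an exchangeable law on $\R^K$ and $Q_\ell$ is its marginal on $\ell$ coordinates, then
\begin{equation}\label{eq:super}
\lfloor K/\ell\rfloor\,H(Q_\ell|\nu^{\otimes\ell})\le H(Q|\nu^{\otimes K}).
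\end{equation}
The walk consists of about $n/a_n^2$ blocks of length $a_n^2$, and each block fluctuates on the scale $a_n$. An error $o(L_n)$ in the exponent costs $o(1)$ per block. This is the origin of the tolerance in \eqref{H}.

Throughout this section \eqref{E} holds and $g=g_n$ is admissible. Choose $A_n\to\infty$ with $A_n\le\log n$, so slowly that $\log g(y)=\theta y+o(L_n)$ uniformly for $|y|\le2A_nw_n$.

\begin{lemma}\label{lem:rough}
Let $k=k_n\le2n$ and $z=z_n=O(w_n)$. Then $\op_kg(z)=e^{\theta z+o(L_n)}\varphi(\theta)^k$, and
\[
\E[g(z+\hS_k);|\hS_k|>A_nw_n]=o(\op_kg(z)).
\]
\end{lemma}

\begin{proof}
By admissibility and Lemma~\ref{lem:mom}(c),
\[
\E[g(z+\hS_k);\hS_k>A_nw_n]\le e^{CL_n-\lambda A_nw_n}\varphi(3\lambda)^k\le e^{(C-A_n)L_n}.
\]
On $\{\hS_k<-A_nw_n\}$ we have $g(z+\hS_k)\le g(z-A_nw_n)\le e^{(C-A_n)L_n}$. The same two bounds hold for the function $y\mapsto e^{\theta y}$ in place of $g$. For that function the full expectation is $e^{\theta z}\varphi(\theta)^k\ge e^{-CL_n}$. On $\{|\hS_k|\le A_nw_n\}$ the two integrands differ by a factor $e^{o(L_n)}$. Both claims follow.
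\end{proof}

\begin{lemma}\label{lem:ratio}
For every $A>0$, uniformly in $n/3\le k\le n$, $|z|\le Aw_n$ and $|t|\le A$,
\[
\op_kg(z+ta_n)/\op_kg(z)\to e^t .
\]
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat a fixed $t$ and arbitrary sequences $k=k_n$ and $z=z_n$. Passing to subsequences, we may assume that $L_n$ is bounded or tends to infinity. If it is bounded, the claim follows from Lemma~\ref{lem:rough}.

Let $L_n\to\infty$. Put $\ell=\lceil a_n^2\rceil$ and $K=k+\ell$. Then $K\le2n$ and $\lfloor K/\ell\rfloor\ge L_n/4$. Let $\nu(\ud x)=e^{\theta x}\P[\hat X\in\ud x]/\varphi(\theta)$. Let $Q$ be the law of the first $K$ steps of the walk, reweighted by the density $g(z+\hS_K)/\op_Kg(z)$. Let $Q'$ be $Q$ conditioned on $\{|\hS_K|\le A_nw_n\}$. By Lemma~\ref{lem:rough}, the total variation distance between $Q$ and $Q'$ tends to $0$, and
\[
\frac{\ud Q'}{\ud\nu^{\otimes K}}=(1+o(1))\frac{g(z+\hS_K)\,\varphi(\theta)^K}{e^{\theta\hS_K}\,\op_Kg(z)}\1_{\{|\hS_K|\le A_nw_n\}}\le e^{o(L_n)}.
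\]
Hence $H(Q'|\nu^{\otimes K})=o(L_n)$. The law $Q'$ is exchangeable, so \eqref{eq:super} gives $H(Q'_\ell|\nu^{\otimes\ell})\to0$. By Pinsker's inequality, the total variation distance between $Q_\ell$ and $\nu^{\otimes\ell}$ tends to $0$. In terms of densities this means
\[
\E\left|\frac{\op_kg(z+\hS_\ell)}{\op_Kg(z)}-\frac{e^{\theta\hS_\ell}}{\varphi(\theta)^\ell}\right|\to0 .
\]
Here $\varphi(\theta)^\ell\to e^{1/2}$ by Lemma~\ref{lem:mom}(c). Also $U_n=\theta\hS_\ell$ converges in law to a standard normal variable, because $\hS_\ell=S_\ell$ with high probability. Thus the nondecreasing functions
\[
\chi_n(t)=e^{1/2}\,\op_kg(z+ta_n)/\op_Kg(z)
\]
satisfy $\chi_n(U_n)-e^{U_n}\to0$ in probability.

Suppose that $\chi_n(t)\ge e^{t+2\epsilon}$ along a subsequence. Then $\chi_n(U_n)-e^{U_n}$ is bounded away from $0$ on $\{t<U_n<t+\epsilon\}$. The probability of this event has a positive limit, which is a contradiction. The inequality $\chi_n(t)\le e^{t-2\epsilon}$ is excluded in the same way. So $\chi_n(t)\to e^t$ for all $t$, and $\chi_n(t)/\chi_n(0)\to e^t$ is the claim.
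\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
The first two claims follow from Lemma~\ref{lem:rough} and Lemma~\ref{lem:mom}(c). These lemmas and admissibility also give the crude bound
\begin{equation}\label{eq:crude}
\op_kg(z_n+y)\le e^{CL_n+2\lambda y^+}\,\op_{k'}g(z_n),\qquad k,k'\le n,\quad y\in\R .
\end{equation}
For $n/3\le k\le n$ we have the sharper bound
\begin{equation}\label{eq:harnack}
\op_kg(z_n+y)\le Ce^{3\lambda y^+}\,\op_kg(z_n),\qquad y\in\R .
\end{equation}
For $y>Aw_n$, with $A$ large, it follows from \eqref{eq:crude}. For $0\le y\le Aw_n$ apply Lemma~\ref{lem:ratio} with $t=1$ a total of $\lceil\theta y\rceil$ times, each at the cost of a factor at most $e^2$. For $y<0$ use monotonicity.

By Lemma~\ref{lem:ratio} and dominated convergence,
\[
\frac{\op_{k+1}g(z_n)}{\op_kg(z_n)}=\E\left[\frac{\op_kg(z_n+\hat X)}{\op_kg(z_n)}\right]\to1\qquad\text{uniformly in }n/3\le k\le n .
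\]
The majorant is $Ce^{0.9R_0(X^+)}$, by \eqref{eq:harnack} and Lemma~\ref{lem:mom}. Together with Lemma~\ref{lem:ratio}, this gives $h_k(ta_n)\to e^t$ for fixed $k$. Together with \eqref{eq:harnack}, it gives \eqref{B} for $k\le n/2$. For $k>n/2$, \eqref{B} follows from \eqref{eq:crude}, since $L_n=o(n)$.
\end{proof}

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Put $n_0=n$ and $n_{i+1}=n_i-\lceil L_{n_i}\rceil$, and stop once $n_i$ falls below a large constant. By \eqref{eq:incr}, as $n_i\to\infty$,
\begin{equation}\label{eq:chain}
x_{n_i}-x_{n_{i+1}}\sim\log m\sum_{n_{i+1}<l\le n_i}a_l .
\end{equation}
Summation and Karamata's theorem give $x_n\sim\log m\sum_{l\le n}a_l\sim D_n$. For $\epsilon>0$ and $x\to\infty$ choose $n$ with $D_n\sim x/(1+\epsilon)$. Then
\[
R(x)\ge R(x_n+Cw_n)\ge(1-o(1))n\log m\sim(1+\epsilon)^{-r}R_0(x),
\]
which proves \eqref{E}.

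We now bound $m^nG(x_n-z)$, and by monotonicity we may assume that $z\ge0$. For $z\ge D_n/2$ the bound is trivial, because $m^n\le e^{2\lambda z}$. For fixed $\epsilon>0$ and $\epsilon D_n\le z\le D_n/2$, \eqref{E} gives
\[
R(x_n-z)\ge(1-z/D_n)^rn\log m-o(n)\ge n\log m-\lambda z-o(n)\ge n\log m-2\lambda z .
\]
Let $0\le z\le\epsilon D_n$. By \eqref{eq:chain} and regular variation there is $\epsilon'>0$ such that, for all $n_i\ge(1-\epsilon')n$,
\[
x_n-x_{n_i}\ge\tfrac12(n-n_i)a_n\log m,\qquad w_{n_i}\le2w_n,\qquad L_{n_i}\le2L_n .
\]
Take the first $i$ with $\frac12(n-n_i)a_n\log m\ge z+2Cw_n$, where $C$ is the constant in the hypothesis. If $\epsilon$ is small, this happens while $n_i\ge(1-\epsilon')n$, and $(n-n_i)\log m\le2\theta z+O(L_n)$. Hence
\[
R(x_n-z)\ge R(x_{n_i}+Cw_{n_i})\ge n_i\log m-CL_{n_i}\ge n\log m-2\lambda z-O(L_n).
\]

Finally assume \eqref{H}. Only \eqref{eq:incr} needs to be checked. Let $n'=n+O(L_n)$, so that $L_{n'}\sim L_n$ and $w_{n'}\sim w_n$. Then
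\begin{align*}
R(d_n+(n'-n)a_n\log m)&=n'\log m+o(L_n),\\
R(d_{n'}\pm\epsilon w_n)&=n'\log m\pm\epsilon L_n+o(L_n)
\end{align*}
for every $\epsilon>0$. Since $R$ is monotone, \eqref{eq:incr} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
By \eqref{eq:litter} and \eqref{eq:GX}, $\P[X>x]\le(e^{x^\gamma}+C)G(x)$. As $\gamma<r$, \eqref{E} shows that this is at most $e^{-(1-o(1))R_0(x)}$. Also $R_0(2D_n)\sim2^rn\log m$. This proves (a).

For $0\le x\le\delta D_n$, concavity gives
\[
R_0(x)\ge xR_0(\delta D_n)/(\delta D_n)=(\delta^{r-1}+o(1))\lambda x=(20+o(1))\lambda x .
\]
This is the first part of (b). It implies $\E[e^{3\lambda\hat X};\hat X>a_n]\le Ce^{-R_0(a_n)/20}$, which decays faster than any power of $n$.

For (c) let $s=u\theta$. Since $\E[X]=0$,
\[
\varphi(s)-1=\E[e^{sX}-1-sX;X\le\delta D_n]-\E[1+sX;X>\delta D_n].
\]
The last term is exponentially small in $n$. The first integrand, divided by $s^2$, tends to $X^2/2$. By (b) it is dominated by the integrable variable $X^2e^{0.9R_0(X^+)}$. Hence $\varphi(s)-1\sim s^2/2$. The final claim follows from $\E[e^{16\lambda\hS_k^+}]\le1+\varphi(16\lambda)^k$.
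\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix $\gamma'$ with $\gamma_r<\gamma'<\min\{\gamma,r\}$, and put $\omega=\gamma_r/r^2$. Let $\P[U>x]=e^{-x^r}$ for $x\ge0$. We will choose numbers $x_k\ge1$ with $x_{k+1}>2x_k$. Set $\xi=N\delta_U$, where $N=\lceil\exp\{x_k^{\gamma'}\}\rceil$ if $U\in(x_k,2x_k]$ for some $k$, and $N=2$ otherwise.

Since $2\le N\le2+\exp\{U^{\gamma'}\}$, Assumption~\ref{as:BP} holds and $X$ has finite variance. For every $c>0$, the event $\{N>e^{cx^\gamma}\}$ forces $U$ to be at least of order $x^{\gamma/\gamma'}$. Therefore \eqref{eq:litter} holds, also after the affine normalisation. Moreover $Y=U$, so \eqref{H} holds with $a_n$ of order $n^{1/r-1}$ and $w_n$ of order $n^\omega$.

Let $n'=n+\lceil2\log_2n\rceil$. If \eqref{eq:gumbel} held, then Step 1 of the necessity proof, which does not use Assumption~\ref{as:litter}, would give $b_{n+1}-b_n=O(a_n)$. The sequence $(M_{n'+2}-M_n)/(n^\omega\log n)$ would then be tight. We choose the $x_k$ so that it is not.

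Suppose that $x_1,\dots,x_{k-1}$ have been chosen. Consider the auxiliary BRW defined with these $k-1$ intervals only. Its litters are bounded. Let $m'\ge2$ be their mean size and let $\mu'>0$ be the mean step. For large $n$ put $x_k=(n\log m'+\log n)^{1/r}$. Whatever the later choices are, the final BRW can be coupled so as to contain the auxiliary one. The two agree up to generation $n$ unless some displacement by that time exceeds $x_k$, which has probability $O(1/n)$. By Theorem~\ref{thm:max} for the auxiliary walk, with high probability
\[
M_n\le n\mu'+x_k+n^\omega\log n .
\]

By the Kesten--Stigum theorem and Chebyshev's inequality, with high probability generation $n'$ has at least $n^2(m')^n/\log n$ particles above $n\mu'-n^\omega\log n$. Since $\P[x_k<U\le2x_k]\sim(m')^{-n}/n$, with high probability one of them has a litter with displacement in $(x_k,2x_k]$. This litter has at least $\exp\{x_k^{\gamma'}\}$ members. So with high probability one of these members has children with displacement above $x_k^{\gamma'/r}/2$. The last quantity is of order $n^{\gamma'/r^2}$, and $\gamma'/r^2>\omega$.

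Hence we can fix $n\ge k$ so large that $x_k>2x_{k-1}$ and
\[
\P\left[M_{n'+2}-M_n\ge n^\omega(\log n)^2\right]\ge1/2 .
\]
Doing this for every $k$ rules out tightness.
\end{proof}

\end{document}
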